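# A sharp threshold for non-randomised Skorokhod embedding in the simple random walk

Claude

*Autonomous unpublished manuscript*

## Abstract

Cox and Obłój showed that the laws which can be embedded in the simple symmetric random walk by a uniformly integrable, non-randomised stopping time form a proper, fractal subset of the centred laws on ℤ. We prove that every centred law with first absolute moment at least 4 can be embedded, and that the constant 4 is sharp. Among centred laws on {−N,…,N}, the proportion that cannot be embedded is asymptotic to 1/(√3 N!(N−1)!). For each N, the embeddable laws are recognised by a finite automaton, their volume is a computable rational number, and their local dimension is everywhere zero or full.

## 1. Introduction

Let $(X_n)$ be the simple symmetric random walk started at 0. Unless stated otherwise, stopping times refer to its natural filtration. A centred law $\mu$ on $\mathbb Z$ is **embeddable** if there is an a.s. finite stopping time $\tau$ such that $X_\tau\sim\mu$ and $(X_{n\wedge\tau})$ is uniformly integrable (UI). Put
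$$m(\mu)=\sum_y|y|\,\mu(y).$$

For $N\ge2$, let $I=\{x\in\mathbb Z:|x|<N\}$ and $d=2N-1$. A centred law on $\{-N,\dots,N\}$ is determined by the vector $(\mu(x))_{x\in I}\in\mathbb R^d$. Let $\mathcal P_N$ be the polytope of these vectors, and let $\mathcal S_N\subset\mathcal P_N$ consist of the embeddable ones. In [1], $\mathcal S_N$ is called $\mathcal S^{(2N-1)}$.

### Previous results

With external randomisation, every centred law has a UI embedding. This goes back to Rost [3] and Dinges [4], and He, Hu, Obłój and Zhou [5] give two explicit constructions.

Without randomisation, the best results I know are those of Cox and Obłój [1, 2].

- Every law has a minimal embedding, but not every centred law is embeddable. The Azéma–Yor and Chacon–Walsh constructions work under integrality conditions on $\mu$.
- The set $\mathcal S_2$ is described by conditions on base-4 digits and by a finite iterated function system. Its slice of laws on $\{-2,0,2\}$ has length $1/4$, and local dimension 0 or 1 at each point [1, §4].
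- For general $N$, membership of $\mathcal S_N$ is equivalent to the existence of an infinite integer array satisfying recursive inequalities. Moreover, $\mathcal S_N$ is the union of $\frac14\mathcal S_N+\mathcal W$ and a finite set, where $\mathcal W$ is an infinite compact set defined in terms of $\mathcal S_N$ itself [1, Theorem 7]. Embeddable laws with unbounded support are described by a closure operation.
- The journal version [2] adds an explicit minimal embedding that is UI whenever a UI embedding exists.

The Lebesgue measure and the local dimension of $\mathcal S_N$ are posed as open problems in [1, §6].

### New results

The general criterion above involves infinitely many arithmetic conditions. Our main theorem shows that one moment inequality implies all of them, with no restriction on the support.

**Theorem A (sharp threshold).** *Every centred law $\mu$ on $\mathbb Z$ with $m(\mu)\ge4$ is embeddable. For every $m\in(0,4)$ there is a finitely supported centred law with $m(\mu)=m$ that is not embeddable.*

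**Theorem B (volume).** *As $N\to\infty$,*
$$\operatorname{vol}(\mathcal P_N\setminus\mathcal S_N)=\frac{4^{1-N}}{N(2N-1)\,((N-1)!)^4}\Big(1+O\big(N^{27}(3/4)^N\big)\Big),$$
*and*
$$\frac{\operatorname{vol}(\mathcal P_N\setminus\mathcal S_N)}{\operatorname{vol}\mathcal P_N}\sim\frac1{\sqrt3\,N!\,(N-1)!}.$$

The next theorem replaces the self-referential infinite system of [1, Theorem 7] by a finite, computable one. Let $Q=[0,1)^I$. The only point of $\mathcal S_N$ outside $Q$ is $\delta_0$. We read the binary expansion of a point of $Q$ as a word over the alphabet $\{0,1\}^I$, using terminating expansions for dyadic coordinates.

**Theorem C (finite description).** *For each $N\ge2$ one can compute a finite deterministic automaton with an absorbing state $\dagger$, such that $p\in Q$ lies in $\mathcal S_N$ if and only if its binary expansion never leads to $\dagger$. Consequently:*

1. *$\mathcal S_N\cap Q$ is one of finitely many sets $F_\lambda\subset Q$ satisfying the graph-directed equations $F_\lambda=\bigsqcup_{e\in\{0,1\}^I}\frac12(e+F_{\lambda\cdot e})$, where $\lambda\cdot e$ is the transition map.*
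2. *$\operatorname{vol}\mathcal S_N$ is a computable rational number.*
3. *Embeddability is decidable for finitely supported laws with rational weights.*
4. *The boundary of $\mathcal S_N$ has upper box dimension less than $d$.*

**Theorem D (local dimension).** *Let $N\ge2$ and $p\in\mathcal S_N$. If every UI embedding of $p$ is bounded, then $p$ is isolated in $\mathcal S_N$. Otherwise $p$ lies in the closure of the interior of $\mathcal S_N$, and*
$$\operatorname{vol}\big(\mathcal S_N\cap B(p,r)\big)\ge\kappa_Nr^d\qquad(0<r\le1),$$
*where $\kappa_N>0$ depends only on $N$.*

The stopping rule used below is an integer version of Rost's filling scheme [3]. In view of [2], I claim no novelty for having a rule that succeeds whenever any rule does (Lemma 1). The new ingredients are the estimates on where this rule can fail, chiefly Lemmas 3, 6 and 7. For the general correspondence between automata and graph-directed sets, see [6].

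## 2. A recursion for the remaining occupation time

For centred $\mu$, define
$$L(x)=\sum_y|y-x|\,\mu(y)-|x|.$$
For $x\ge0$ we have $L(x)=2\sum_y(y-x)^+\mu(y)$, and symmetrically for $x\le0$. Thus $L$ is nonnegative and nonincreasing away from 0. Also $L(0)=m(\mu)$ and $L(\pm1)\ge L(0)-2$. Writing $Pu(x)=\frac12(u(x-1)+u(x+1))$, we have
$$L=\delta_0+PL-\mu.\tag{1}$$

For a stopping time $\tau$, let $g_\tau(x)=\sum_{n\ge0}\mathbb P(\tau>n,X_n=x)$. The process $|X_n-x|-\sum_{j<n}1_{\{X_j=x\}}$ is a martingale, so
$$g_\tau(x)=\lim_n\mathbb E|X_{n\wedge\tau}-x|-|x|.$$
Hence a UI embedding of $\mu$ satisfies $g_\tau=L$. Conversely, if $X_\tau\sim\mu$ and $g_\tau(0)\le L(0)$, then $\tau$ is UI by the lemmas of Fatou and Scheffé.

Let $\tau$ be any stopping time, possibly infinite. Let $c_n(x)$ be the number of paths of length $n$ that end at $x$ and on which $\tau>n$. Put $s_n(x)=\mathbb P(\tau\le n,X_\tau=x)$. For $n\ge-2$, define
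$$R_n(x)=L(x)-\sum_{0\le j\le n}2^{-j}c_j(x),\qquad \rho_n(x)=2^nR_n(x).$$
We use $\rho_n(x)$ **only when $x\equiv n\pmod2$**. Note that $R_n(x)$ is nonincreasing in $n$.

Counting arrivals up to time $n\ge0$ gives $(L-R_n)+s_n=\delta_0+P(L-R_{n-1})$. By (1), this says $R_n=PR_{n-1}-(\mu-s_n)$. Therefore
$$\rho_n(x)=4\rho_{n-2}(x)-c_n(x)=\rho_{n-1}(x-1)+\rho_{n-1}(x+1)-2^n\big(\mu(x)-s_n(x)\big).\tag{2}$$

**The greedy rule.** At each time $n$ and site $x$, stop as many of the arriving paths as possible subject to $s_n(x)\le\mu(x)$. Choose them in lexicographic order.

Let $f_n(x)\in[0,1)$ be the fractional part of $2^n\mu(x)$. Since $2^ns_n(x)$ is an integer, every rule with $s_n\le\mu$ satisfies $2^n(\mu(x)-s_n(x))\ge f_n(x)$. For the greedy rule, equality holds whenever $c_n(x)>0$. So for this rule (2) becomes
$$\boxed{\rho_n(x)=\min\big\{4\rho_{n-2}(x),\ \rho_{n-1}(x-1)+\rho_{n-1}(x+1)-f_n(x)\big\}}\tag{3}$$
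and the second entry attains the minimum whenever $c_n(x)>0$. From now on, $c$, $R$ and $\rho$ refer to the greedy rule.

**Lemma 1.** *The law $\mu$ is embeddable if and only if all $\rho_n(x)$ are nonnegative.*

*Proof.* If $\rho\ge0$, the greedy time $\tau$ satisfies $g_\tau\le L$. Since $g_\tau(0)<\infty$, recurrence gives $\tau<\infty$ a.s. The law of $X_\tau$ is at most $\mu$, so it equals $\mu$. Since $g_\tau(0)\le L(0)$, the embedding is UI.

Conversely, a UI embedding has its own array $\rho'$, which is nonnegative and agrees with $\rho$ at times $-2$ and $-1$. By (2), $\rho'$ satisfies (3) with "$\le$" in place of "$=$". The right side of (3) is monotone in the array, so $\rho\ge\rho'$ by induction. ∎

If $\mu$ is not embeddable, let $T$ be the first time at which $\rho$ has a negative entry. Call $(T,x)$ a **first failure** if $\rho_T(x)<0$. By (2) and (3), a first failure satisfies
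$$c_T(x)>0,\qquad T\ge|x|,\qquad \rho_{T-1}(x-1)+\rho_{T-1}(x+1)<1.\tag{4}$$
Only one path reaches $x$ at time $|x|$, so we also have
$$\rho_{|x|}(x)\ge2^{|x|}L(x)-1,\qquad \rho_n(x)=2^nL(x)\quad\text{for }n<|x|.\tag{5}$$

Say that a site $x$ **holds level $h$ from time $t$** if $\rho_n(x)\ge h$ for all $n\equiv x \pmod 2$ with $t\le n\le T$.

**Lemma 2 (persistence).** *Consider any solution of (3), with $0\le f<1$, that is nonnegative before time $T$.*

*(a) Let $x,y$ be neighbours and $h\ge1$. If $y$ holds level $h$ from time $t+1$ and $\rho_t(x)\ge h-1$, then $x$ holds level $h-1$ from time $t$.*

*(b) Let $h\ge3$ and $|t-t'|=1$. Suppose $\rho_t(y)\ge h$ and $\rho_{t'}(y\pm1)\ge h-1$. Then $y$ holds level $h$ from time $t$, and both $y\pm1$ hold level $h-1$ from time $t'$.*

*Proof.* Use induction on time. In (a), each new value at $x$ is at least $\min\{4(h-1),h-1\}=h-1$. In (b), the same bound applies at $y\pm1$, and each new value at $y$ is at least $\min\{4h,2h-3\}\ge h$. ∎

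## 3. The sharp threshold

The key estimate shows that a site holding level 3 protects the entire half-line beyond it.

**Lemma 3.** *If $z\ge0$ holds level 3 from time $z$, then there is no first failure at any site $x\ge z$. The reflected statement also holds.*

*Proof.* A first failure at $z$ is impossible, because it would have $T\ge z$. Suppose that $(T,x)$ is a first failure with $x>z$.

Put $t_x=T$. For $y=x-1,\dots,z$ in turn, let $t_y$ be the last time before $t_{y+1}$ with $c_{t_y}(y)>0$. Such a time exists, because a path that continues from $y+1$ must earlier have continued from $y$. In particular $z\le t_z<T$. Define
$$r_y=R_{t_y}(y),\qquad w_y=2^{-t_y}\qquad(z\le y\le x),$$
and put $r_{x+1}=w_{x+1}=0$.

Fix $y$ with $z<y\le x$. By the choice of $t_{y-1}$,
$$R_{t_y-1}(y-1)=r_{y-1}.$$
We also have
$$R_{t_y-1}(y+1)\ge r_{y+1}+w_{y+1}.$$
For $y<x$, this holds because at least one path continues from $y+1$ at the later time $t_{y+1}$. For $y=x$, it holds by the minimality of $T$.

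Since $c_{t_y}(y)>0$, the second entry of (3) attains the minimum at $(t_y,y)$. Using $f<1$, we obtain
$$2r_y-r_{y-1}-r_{y+1}\ge w_{y+1}-2w_y.$$
Multiply by $y-z$ and sum over $z<y\le x$. The left side telescopes, giving
$$(x-z+1)\,r_x-r_z\ \ge\ -\sum_{j=1}^{x-z}(j+1)\,w_{z+j}.$$
The times $t_y$ are strictly increasing, so $w_{z+j}\le2^{-j}w_z$. Since $r_x<0$, it follows that
$$r_z<w_z\sum_{j\ge1}(j+1)2^{-j}=3w_z.$$
Thus $\rho_{t_z}(z)<3$, a contradiction. ∎

**Proof of Theorem A.** Suppose that $L(0)=m(\mu)\ge4$ and that $\mu$ is not embeddable. We have $L(\pm1)\ge2$, so (5) gives $\rho_0(0)\ge3$ and $\rho_1(\pm1)\ge3$. By Lemma 2(b), site 0 holds level 3 from time 0. Lemma 3 and its reflection exclude a first failure at every site, contradicting Lemma 1.

For sharpness, fix $m\in(0,4)$. Since $\sum_{x\ge1}x2^{-x}=2$, there are $n\ge1$ and $\gamma\in(0,1)$ with $\gamma\sum_{x=1}^nx2^{-x}=m/2$. Put
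$$\mu(x)=\gamma2^{-x}\qquad(1\le x\le n).$$
Let $q>0$ be the remaining mass. Distribute it on at most two nonpositive integers with barycentre $-m/(2q)$. Then $\mu$ is centred, $m(\mu)=m$ and $L(n)=0$.

An embedding $\tau$ of $\mu$ cannot stop at time 0. Nor can it stop the path $0,1,\dots,x$ at time $x$ for $1\le x\le n$, because this path has probability $2^{-x}>\mu(x)$. Hence $g_\tau(n)\ge2^{-n}>L(n)$, and $\tau$ is not UI. ∎

**Corollary.**

*(i) Every centred law whose atoms all have mass at most $1/16$ is embeddable.*

*(ii) Let $\mu$ be any integrable law on $\mathbb Z$, with mean $a$. The greedy time embeds $\mu$ and satisfies $g_\tau(0)\le\max\{4,\ m(\mu)+|a|\}$. Every embedding of $\mu$, even a randomised one, satisfies $g_\tau(0)\ge m(\mu)+|a|$.*

*Proof.* (i) We have $m(\mu)=\sum_{k\ge1}\mu(\{|y|\ge k\})\ge\sum_{k=1}^8\big(1-\frac{2k-1}{16}\big)=4$.

(ii) Add the constant $\max\{|a|,4-m(\mu)\}$ to the function $L$. The new function satisfies (1), $L\ge0$, $L(0)\ge4$ and $L(\pm1)\ge2$. These are the only properties used above to prove $\rho\ge0$. Hence $g_\tau\le L$, and $X_\tau\sim\mu$ as in Lemma 1. The lower bound follows from $g_\tau(0)=\lim_n2\,\mathbb EX_{n\wedge\tau}^{\pm}$ and Fatou's lemma. ∎

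## 4. The volume of the non-embeddable set

A law with $0<m(\mu)<1$ is not embeddable, since $\tau\ge1$ forces $g_\tau(0)\ge1$. We show that these laws account for almost all of the non-embeddable volume. This requires a second sufficient condition.

**Lemma 4.** *Suppose $\mu$ is not embeddable and $L(j+3)\ge2^{-j}$ for some $j\ge0$. Then $j+2$ holds level 3 from time $j+2$, and there is no first failure at any $x\ge j$. The reflected statement also holds.*

*Proof.* By (5) and the monotonicity of $L$,
$$\rho_j(j)\ge0,\qquad\rho_{j+1}(j+1)\ge1,\qquad\rho_{j+2}(j+2)\ge3,\qquad\rho_{j+3}(j+3)\ge7.$$
If $T<j+3$, the first assertion is immediate. Otherwise (3) gives $\rho_{j+3}(j+1)\ge2$, and the first assertion follows from Lemma 2(b).

Lemma 3 now excludes $x\ge j+2$. By Lemma 2(a), site $j+1$ holds level 1 from time $j+1$. This excludes $x=j+1$. By (4), it also excludes $x=j$ unless $T=j$. That last case is excluded by $\rho_j(j)\ge0$. ∎

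**Proposition 5.** *If $\mu$ is centred, $m(\mu)\ge1$ and $L(-6)L(6)\ge3/4$, then $\mu$ is embeddable.*

*Proof.* Suppose $(T,x)$ is a first failure. Put $u=L(-6)$ and $b=L(6)$. By symmetry, assume $u\ge b$. Theorem A gives $u\le L(0)<4$. Hence
$$u>3/4,\qquad b>1/8,\qquad u+b\ge\sqrt3.$$
Apply Lemma 4 with $j=1$ on the left and $j=3$ on the right. It gives $x\in\{0,1,2\}$, and shows that $-3$ holds level 3 from time 3. Since $\rho_2(-2)\ge4u-1\ge2$, site $-2$ holds level 2 from time 2.

We exclude each value of $x$, using (3), (5) and Lemma 2.

*Case $x=0$.* We have $T\ne0$, since $L(0)\ge1$. We have $T\ne2$ by (4), since
$$\rho_1(-1)+\rho_1(1)\ge2(u+b)-2>1.$$
If $T\ge4$, then $\rho_1(-1)\ge\frac12$ and $\rho_2(-2)\ge2$ give $\rho_3(-1)\ge1$. So $-1$ holds level 1 from time 3, contradicting (4).

*Case $x=1$.* Lemma 4 with $j=1$ forces $b<\frac12$. Hence $u>\frac32$ and $u+b\ge\frac3{4b}+b>2$. We have $T\ne1$ by (4), since
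$$\rho_0(0)+\rho_0(2)\ge u-1+b>1.$$
So $T\ge3$. We have $\rho_1(-1)\ge2$, $\rho_2(-2)\ge3$ and $\rho_1(-3)\ge2$, so $-1$ holds level 2 from time 1. Together with $\rho_0(0)\ge\frac12$, this gives $\rho_2(0)\ge1$. So 0 holds level 1 from time 2, contradicting (4).

*Case $x=2$.* Lemma 4 with $j=2$ forces $b<\frac14$, so $u>3$. Then $\rho_0(0)\ge2$, $\rho_1(-1)\ge3$ and $\rho_0(-2)\ge2$, so 0 holds level 2 from time 0. Also $\rho_1(1)\ge2(L(0)-2)-1\ge1$. So 1 holds level 1 from time 1, contradicting (4). ∎

**Proof of Theorem B.** Write $p_x=\mu(x)$, and replace the coordinate $p_0$ by $t=m(\mu)/2$. Then
$$p_{\pm N}=\frac1N\Big(t-\sum_{x=1}^{N-1}x\,p_{\pm x}\Big),\qquad p_0=1-\sum_{x\ne0}p_x,$$
so the Jacobian is $|\partial p_0/\partial t|=2/N$.

*Laws with $m(\mu)<1$.* For $t<\frac12$, the constraint $p_0\ge0$ is automatic. Each of the two vectors $(p_{\pm x})_{1\le x<N}$ then ranges over a simplex of volume $t^{N-1}/((N-1)!)^2$. So these laws have volume
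$$V_N=\frac2N\int_0^{1/2}\frac{t^{2N-2}}{((N-1)!)^4}\,dt=\frac{4^{1-N}}{N(2N-1)\,((N-1)!)^4}.$$
None of them is embeddable, except $\delta_0$.

*Non-embeddable laws with $m(\mu)\ge1$.* Let $k=N-7\ge1$, and put
$$U_\pm=2\sum_{x=7}^{N-1}(x-6)\,p_{\pm x}\le L(\pm6).$$
By Theorem A and Proposition 5, these laws satisfy
$$\tfrac12\le t<2,\qquad U_\pm\le4,\qquad U_+U_-<\tfrac34.$$
The twelve coordinates $p_{\pm1},\dots,p_{\pm6}$ lie in $[0,1]$. In the $k$ nonnegative coordinates defining $U_+$, the set $\{U_+\le u\}$ has volume $(u/2)^k/(k!)^2$. The same holds for $U_-$. So these laws have volume at most
$$\frac3N\cdot\frac{k^2}{4^k(k!)^4}\iint_{\substack{0\le u,v\le4\\ uv<3/4}}(uv)^{k-1}\,du\,dv\ \le\ \frac{48\,k^2\,(3/4)^{k-1}}{N\,4^k\,(k!)^4}.$$
Since $(N-1)!/k!\le N^6$, this is $O(N^{27}(3/4)^N)\,V_N$. This proves the first formula.

*The volume of $\mathcal P_N$.* Choose a probability vector on $\{-N,\dots,N\}$ uniformly at random. Its $2N$ proper partial sums are the order statistics of independent uniform variables $\xi_1,\dots,\xi_{2N}$ on $[0,1]$. Its mean is therefore $N-\sum_i\xi_i$. By the local central limit theorem, the density $\varphi_N$ of this mean satisfies $\varphi_N(0)\sim\sqrt{3/(\pi N)}$.

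In the coordinates $((p_x)_{x\in I},p_N)$, the random vector has density $(2N)!$, and the derivative of its mean with respect to $p_N$ is $2N$. Hence $\varphi_N(0)=(2N-1)!\operatorname{vol}\mathcal P_N$. Finally,
$$\frac{V_N}{\operatorname{vol}\mathcal P_N}=\frac{4^{1-N}\binom{2N-2}{N-1}}{N!\,(N-1)!\;\varphi_N(0)}\sim\frac1{\sqrt3\,N!\,(N-1)!}.\qquad∎$$

## 5. The finite automaton

Fix $N\ge2$, and let $\eta$ be the hitting time of $\{-N,N\}$. For a centred law on $\{-N,\dots,N\}$ we have $L(\pm N)=0$, so an embedding $\tau$ is UI exactly when $\tau\le\eta$. Thus
$$\mathcal S_N=\big\{(\mathbb P(X_\tau=x))_{x\in I}:\tau\le\eta\big\}.$$

Identify $\tau\le\eta$ with the tree of finite paths that it continues. These trees form a compact space in the product topology. The stopped law depends continuously on the tree, because $\mathbb P(\eta>n)\to0$. In particular $\mathcal S_N$ is compact, as shown in [1].

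### 5.1 The recursion on a dyadic cube

The Green matrix of the walk killed at $\eta$ is
$$G(x,y)=\frac{(N+\min(x,y))\,(N-\max(x,y))}N\qquad(x,y\in I).$$
Its entries lie in $(0,N]\cap N^{-1}\mathbb Z$, and its row sums are at most $N^2$. If $\tau\le\eta$ realises the vector $p'$, then $g_\tau=G(\delta_0-p')$.

For any $p\in Q$, put $L=G(\delta_0-p)$ on $I$ and $L(\pm N)=0$. Run the greedy rule with target $p$ on $I$, and stop all paths at $\pm N$. Then (1)–(3) hold on $I$, with $\rho(\pm N)=0$. Moreover,
$$p\in\mathcal S_N\iff\rho\ge0.\tag{6}$$
The forward implication is the comparison argument of Lemma 1. For the converse, the greedy rule realises some $p'\le p$. If $\rho\ge0$, then $G(\delta_0-p')\le G(\delta_0-p)$, which forces $p'=p$.

The **state at time $n$** is the vector indexed by $I$ whose entry at $x$ is $\rho_n(x)$ or $\rho_{n-1}(x)$, according to parity.

Let $C=2^{-n}(z+Q)\subset Q$, with $z\in\mathbb Z^I$, be a dyadic cube of level $n$. The counts $c_j$ for $j\le n$ depend only on the first $n$ binary digits of $p$, so they are constant on $C$. Let $\alpha$ be the state at time $n$ of the corner $2^{-n}z$. Its entries lie in $(2N)^{-1}\mathbb Z$.

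For $v\in Q$, the point $p=2^{-n}(z+v)$ has state
$$\sigma_v(x)=\alpha(x)-\epsilon_x\,(Gv)(x),\tag{7}$$
where $\epsilon_x=1$ if $x\equiv n\pmod 2$ and $\epsilon_x=\frac12$ otherwise. In particular, $\alpha-N^2\le\sigma_v\le\alpha$. For $j\ge1$, the forcing term $f_{n+j}(x)$ is the fractional part of $2^jv(x)$.

Call $C$ **dead** if $\alpha$ has a negative entry. Since $\sigma_v\le\alpha$ and $R_j$ is nonincreasing in $j$, every dyadic subcube of a dead cube is dead. Furthermore, for $p\in Q$,
$$p\notin\mathcal S_N\iff p\text{ lies in a dead cube}.\tag{8}$$
Indeed, a dead cube misses $\mathcal S_N$ by (6) and (7). Conversely, suppose $R_n(x)<0$ for $p$. The corners of the cubes of level $j\ge n$ containing $p$ converge to $p$, and they have the same counts as $p$ up to time $n$. For large $j$ they therefore also have $R_n(x)<0$, so these cubes are dead.

### 5.2 Large entries can be forgotten

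The entries of $\alpha$ are not bounded as the cube varies. We show that sufficiently large entries occur in blocks of at least three, and that their exact values then do not matter.

**Lemma 6.** *Let $C$ be a cube that is not dead, and set $\alpha(\pm N)=0$. Suppose $-N\le a<b\le N$, $b-a\in\{2,3\}$ and $\alpha(a),\alpha(b)\le K$. Then $\alpha(x)\le4K+N$ for $a<x<b$.*

*Proof.* Let $n$ be the level of $C$, and consider the array of its corner. It is nonnegative up to time $n$. Using only sites with the parity of $j$, put
$$Y_j=\sum_{a<x<b}\rho_j(x),\qquad Z_j=\sum_{x\in\{a,b\}}\rho_j(x).$$
The sum $Y_j$ has at most one term, so (3) gives $Y_j\le Y_{j-1}+Z_{j-1}$ for $0\le j\le n$.

Let $t\in[0,n]$ be the last time at which a path continues from $a$ or $b$, if there is one. Say it continues from $a$. Then the second entry of (3) is attained at $(t,a)$, so
$$Y_{t-1}=\rho_{t-1}(a+1)\le\rho_t(a)+1\le\alpha(a)+1\le K+1.$$
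If there is no such time, put $t=0$. Then $Y_{t-1}\le N/2$, because $L\le N$.

In both cases, every update at $a$ or $b$ at a time in $(t,n]$ multiplies the value there by 4. Hence $\sum_{j=t-1}^nZ_j\le2\cdot\frac43K$. It follows that $Y_{n-1}$ and $Y_n$ are at most $K+N+\frac83K\le4K+N$. ∎

Put
$$H=d+3,\qquad K_0=H+N^2,\qquad K_{i+1}=4K_i+N.$$
Let $C$ be a cube of level $n$ that is not dead. Since $\alpha$ has $d$ entries, there is a least $i\in\{0,\dots,d\}$ such that no entry lies in $(K_i,K_{i+1}]$. Let
$$B=\{x\in I:\alpha(x)>K_i\}.$$
By Lemma 6, every maximal interval of $B$ has at least three sites.

Define the **label** of $C$ to be
$$\big(n\bmod2,\ B,\ \alpha|_{I\setminus B}\big).$$
Give every dead cube the label $\dagger$. Labels are computable. There are finitely many of them, since the recorded entries lie in $[0,K_d]\cap(2N)^{-1}\mathbb Z$.

For a finite word $w$ over $\{0,1\}^I$, let $C_w$ be the corresponding dyadic subcube of $C$. Put $D(C)=\{w:C_w\text{ is dead}\}$.

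**Lemma 7.** *If $C$ and $C'$ have the same label, then $D(C)=D(C')$.*

*Proof.* This is clear for the label $\dagger$, so assume that neither cube is dead. Fix $v\in Q$, and run (3) from the two states $\sigma_v$ and $\sigma'_v$. After an even shift of time, the two runs start simultaneously and have the same forcing. It suffices to show that they first have a negative entry at the same time, if ever. The lemma then follows by taking $v$ to be the corner of $Q_w$.

By (7), the initial states agree off $B$ and are both at least $H$ on $B$. So if one has a negative entry, both do. Otherwise, let $T$ be the first time at which either run has a negative entry, and suppose $T<\infty$. Lemma 2 applies to both runs. Every site of $B$ belongs to a block of three consecutive sites of $B$, so it holds level $H-1$ from the start in both runs.

List the sites outside $B$ at which the runs disagree by time $T$ as $x_1,x_2,\dots$, in order of their first disagreement times $t_1\le t_2\le\cdots$. We claim that $x_k$ holds level $H-k-1$ from time $t_k$ in both runs.

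Assume this for all smaller indices. At $(t_k,x_k)$, the first entries of the two minima in (3) agree. So the runs disagree at time $t_k-1$ at some neighbour $y$ of $x_k$. Either $y\in B$, or $y=x_l$ with $l<k$. In both cases $y$ holds level $H-k$ from time $t_k-1$ in both runs. Thus both second entries are at least $H-k-1$.

The smaller of the two minima is strictly below the common first entry, so it equals a second entry. Hence both minima are at least $H-k-1$. Lemma 2(a) now proves the claim.

Since $k\le d$, all these levels are positive. So up to and including time $T$, the runs disagree only where both are positive. Both therefore have a negative entry at time $T$. ∎

**Proof of Theorem C.** Start with the cube $Q$, and keep one representative cube for each label encountered. For a label $\lambda$ with representative $C$, define $\lambda\cdot e$ to be the label of the child $C_e$. Continue until no new label appears. This terminates, and gives a finite automaton whose initial state is the label of $Q$.

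By Lemma 7 and induction on the length of $w$, the representative $C$ of the state reached on reading $w$ satisfies $D(C)=D(Q_w)$. So that state is $\dagger$ exactly when $Q_w$ is dead. The main assertion now follows from (8).

For assertion 1, let $F_\lambda$ be the set of points of $Q$ whose expansions never lead from $\lambda$ to $\dagger$.

For assertion 2, note that the digits of a uniform point of $Q$ are independent and uniform. They drive a finite Markov chain with rational transition probabilities. Its probability of absorption at $\dagger$ is $1-\operatorname{vol}\mathcal S_N$, and is obtained by solving a nonsingular rational linear system.

Assertion 3 holds because rational vectors have eventually periodic expansions.

For assertion 4, call a state *full* if $\dagger$ cannot be reached from it, and *mixed* if it is neither full nor $\dagger$. Use the same words for the cubes leading to these states. Mixed states are transient, so for some $\theta\in[\frac12,1)$ there are $O(2^{dn}\theta^n)$ mixed cubes of level $n$.

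Full cubes lie in $\mathcal S_N$, and dead cubes miss it. So each point of $\partial\mathcal S_N\setminus\{\delta_0\}$ lies either in a mixed cube of level $n$, or on the boundary of a full cube of level $k\le n$ whose parent is mixed. Hence $\partial\mathcal S_N$ can be covered by
$$O\Big(\sum_{k\le n}2^{dk}\theta^k\,2^{(d-1)(n-k)}\Big)=O\big(n\,2^{dn}\theta^n\big)$$
cubes of side $2^{-n}$. Its upper box dimension is therefore at most $d+\log_2\theta<d$. ∎

## 6. Local dimension

**Proof of Theorem D.** We first check that $\mathcal S_N$ has nonempty interior, as remarked in [1]. For $p=0$, the greedy time is $\eta$, and (2) gives $\rho_j(x)\ge c_{j+2}(x)/4$. Here $c_{j+2}(x)$ counts all paths in $I$ of length $j+2$ from 0 to $x$. Since $I\supset\{-1,0,1\}$, this count tends to infinity along $j\equiv x\pmod2$.

By (7), for large $n$ every point of $2^{-n}Q$ has all entries of its state at time $n$ at least 3. Lemma 2(b) then excludes any later failure. So $2^{-n}Q\subset\mathcal S_N$.

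Now suppose $p$ is realised by an unbounded $\tau\le\eta$. For any $n$, choose a path of length $n$ on which $\tau>n$, and let $x\in I$ be its endpoint. Modify $\tau$ only on the continuations of this path, as follows. If the next $|x|$ steps lead straight to 0, continue from there with an arbitrary stopping rule bounded by $\eta$. Otherwise, stop at the first step that deviates from this route.

The vectors realised in this way form a translate of $2^{-n-|x|}\mathcal S_N$. This translate is contained in $\mathcal S_N$ and lies within distance $2^{-n}$ of $p$ in the supremum norm. Hence $p$ is in the closure of the interior of $\mathcal S_N$. Given $0<r\le1$, choose $n$ with $r/2\le2^{-n}<r$. For balls in the supremum norm we obtain
$$\operatorname{vol}\big(\mathcal S_N\cap B(p,r)\big)\ge2^{-Nd}\operatorname{vol}(\mathcal S_N)\,r^d.$$

Finally, suppose every UI embedding of $p$ is bounded, and that $p_k\to p$ with $p_k\in\mathcal S_N\setminus\{p\}$. Choose trees realising the $p_k$. A subsequence converges to a tree realising $p$, and this limit tree is finite. A sequence of trees converging to a finite tree is eventually equal to it. So $p_k=p$ for some $k$, a contradiction. Hence $p$ is isolated. ∎

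## References

Theorem and section numbers for Cox and Obłój refer to the preprint [1]. The journal version [2] is cited for the results stated in its abstract.

[1] A. M. G. Cox and J. Obłój, *Classes of Skorokhod embeddings for the simple symmetric random walk*, arXiv:math/0609330 (2006).

[2] A. M. G. Cox and J. Obłój, *Classes of measures which can be embedded in the simple symmetric random walk*, Electron. J. Probab. 13 (2008), 1203–1228.

[3] H. Rost, *Markoff-Ketten bei sich füllenden Löchern im Zustandsraum*, Ann. Inst. Fourier 21 (1971), 253–270.

[4] H. Dinges, *Stopping sequences*, Séminaire de Probabilités VIII, Lecture Notes in Math. 381, Springer, 1974.

[5] X. D. He, S. Hu, J. Obłój and X. Y. Zhou, *Two explicit Skorokhod embeddings for simple symmetric random walk*, Stochastic Process. Appl. 129 (2019); arXiv:1705.05635.

[6] É. Charlier, J. Leroy and M. Rigo, *An analogue of Cobham's theorem for graph directed iterated function systems*, Adv. Math. 280 (2015), 86–120.
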